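\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}

\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\RSK}{RSK}
\newcommand{\m}{\mathbf{m}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Yh}{\widehat{Y}}

\title[Birational promotion on arbitrary shapes]{Periodicity and entropy of birational promotion on tableaux of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the type of degree growth of birational Sch\"utzenberger promotion on Gelfand--Tsetlin patterns of every shape. Promotion has finite order for rectangles and one further family. Its degrees grow quadratically for the other shapes with two corners and for patterns with four rows and distinct parts, and they grow exponentially in all remaining cases. We prove that singularities are always confined and express the dynamical degree $\delta$ through the determinant of a finite combinatorial matrix. For $n\geq4$ distinct parts this gives $\delta+\delta^{-1}=1+2\cos\frac{\pi}{n-1}$. We also classify the dynamics of the chain shifting map that underlies the birational bijections between fillings of moon polyominoes.
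\end{abstract}

\maketitle

\section{Introduction}

For any partition $\lambda$, Sch\"utzenberger \emph{promotion} permutes the semistandard Young tableaux of shape $\lambda$ with entries at most $n$. Its order divides $n$ when $\lambda$ is a rectangle, and it is also small on standard tableaux of staircase shape \cite{haiman,stanley}. Other shapes behave very differently. For instance, the order on standard tableaux of shape $(8,6)$ is $7{,}554{,}844{,}752$ \cite{strikerwilliams}. Pierson \cite{pierson} has recently found structure in the orbits for two-row and near-hook shapes.

Kirillov and Berenstein \cite{kirillovberenstein} write promotion as a composition of piecewise-linear \emph{toggles} on Gelfand--Tsetlin patterns, and these lift to birational maps \cite{einsteinpropp,kirillov}. On rectangles, birational promotion is conjugate to birational rowmotion and still has finite order \cite{einsteinpropp,frieden,grinbergroby}. Johnson and Liu \cite{johnsonliu2} use birational promotion on non-rectangular shapes through the map $\Omega=\RSK^{-1}\circ\Pro^P\circ\RSK$. They show that $\Omega$ shifts chain statistics much as rowmotion does, and from it they build birational versions of Rubey's bijections \cite{rubey} between fillings of moon polyominoes. This raises the question of how far the good dynamics of rowmotion extends to $\Omega$, that is, to promotion on general shapes.

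The standard measure of the complexity of a birational map $F$ is the growth of $\deg F^t$. The limit $\delta=\lim(\deg F^t)^{1/t}$ is the \emph{dynamical degree}, and $\log\delta$ is the \emph{algebraic entropy} \cite{bellonviallet}. Zero entropy is the usual test for integrability. Galashin and Pylyavskyy \cite{galashinpylyavskyy} study it for birational rowmotion and its generalizations, together with the related property of \emph{singularity confinement} \cite{grp}. To our knowledge, the entropy of promotion has not been determined for any shape on which it has infinite order.

In this paper, we answer the question for all shapes. Let $\m=(m_0,\dots,m_c)$ list the multiplicities of the distinct values among $\lambda_1\geq\dots\geq\lambda_n\geq0$. If $\lambda_n=0$, then $c$ is the number of corners of $\lambda$. We prove in Theorem~\ref{Th:classification} that birational promotion has
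\begin{itemize}
\item \emph{finite order} if $c=1$ or $\m=(1,n-2,1)$;
\item \emph{quadratic degree growth} for all other $\m$ with $c=2$, and for $\m=(1,1,1,1)$;
\item \emph{exponential degree growth} if $c\geq3$ and $n\geq5$.
\end{itemize}
In particular, the periodicity on staircases does not survive in this birational lift. For every shape, Theorem~\ref{Th:determinant} computes $\delta$ from an explicit $(c-1)\times(c-1)$ determinant. When the $n\geq4$ parts are distinct, Theorem~\ref{Th:formula} evaluates it:
\[\delta+\delta^{-1}=1+2\cos\frac{\pi}{n-1}.\]
Thus $\delta\approx1.883$ for $n=5$, and $\delta$ increases to the square of the golden ratio as $n\to\infty$.

Our proofs count zeros and poles along singularity patterns. This idea is due to Halburd \cite{halburd}; see \cite{takenawa} for a formulation in arbitrary dimension. The difficulty is to control all singularities for all shapes at once, and we do this with two known invariants of toggles. One is the logarithmic volume form, which Diller and Lin \cite{dillerlin} exploit for maps of surfaces. The other is the superpotential of \cite{bcks}, whose conservation is noted in \cite{galashinpylyavskyy}. We also use a tropical form of the link between toggles and the octahedron recurrence \cite{johnsonliu1}. Our upper bounds pass to the piecewise-linear and combinatorial levels. Our lower bounds are birational statements, and we do not prove that piecewise-linear promotion has positive topological entropy.

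The paper is organized as follows. In Section~\ref{sec:background} we review promotion and degree growth. In Section~\ref{sec:confinement} we prove that all singularities are confined. In Section~\ref{sec:entropy} we derive the determinant formula. In Section~\ref{sec:classification} we prove the classification and the closed formula, and we apply them to $\Omega$ and to tableaux.

\section{Background}\label{sec:background}

In this section we fix notation for Gelfand--Tsetlin patterns, toggles, and degrees. All congruences are modulo $2$ unless stated otherwise.

\subsection{Gelfand--Tsetlin Posets}

Fix a composition $\m=(m_0,\dots,m_c)$ of $n$ with $c\geq1$, and put $n_i=m_0+\dots+m_{i-1}$ and $q_i=n-n_{i+1}$. Let $\lambda$ have \emph{type} $\m$, meaning that its distinct values $\Lambda_0>\dots>\Lambda_c$ occur $m_0,\dots,m_c$ times.

The Gelfand--Tsetlin pattern of a tableau of shape $\lambda$ records in cell $(p,q)$ the number of entries at most $p+q-1$ in row $p$. This number lies between $\lambda_{n+1-q}$ and $\lambda_p$. It is therefore forced unless $\lambda_p>\lambda_{n+1-q}$, that is, unless $(p,q)$ lies in the Young diagram
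\[Y=\bigcup_{i=1}^c\,[n_i]\times[n-n_i].\]
We adjoin the addable cells $(n_i+1,q_i+1)$ for $0\leq i\leq c$, call them \emph{marked}, and give them the labels $\Lambda_i$. The resulting diagram $\Yh$ is a poset with cover relations
\[(p+1,q)\lessdot(p,q)\lessdot(p,q+1).\]
Tableaux correspond to order-preserving integer labelings of $\Yh$. Every cell of $Y$ lies on a chain between two marked cells. The $\ell$th \emph{file} consists of the cells with $p+q=\ell+1$, so $Y$ occupies files $1,\dots,n-1$. We write $N=|Y|$.

\subsection{Promotion and Liftings of Promotion}

On the birational level, we let the $\Lambda_i$ be arbitrary nonzero elements of a field $\Bbbk$ of characteristic zero. The other labels are indeterminates generating $K=\Bbbk(x_u:u\in Y)$.

\begin{Def}
The \emph{birational toggle} and the \emph{piecewise-linear toggle} at $u\in Y$ change only the label of $u$, by
\[x_u\mapsto\frac{\sum_{w\lessdot u}x_w}{x_u\sum_{w\gtrdot u}x_w^{-1}}\qquad\text{and}\qquad\nu_u\mapsto\max_{w\lessdot u}\nu_w+\min_{w\gtrdot u}\nu_w-\nu_u.\]
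Let $\tau_\ell$ toggle every cell of $Y$ in file $\ell$. \emph{Promotion} is $\Pro=\tau_{n-1}\circ\dots\circ\tau_1$.
\end{Def}

On tableaux, $\tau_\ell$ is the $\ell$th Bender--Knuth involution \cite{kirillovberenstein}. The substitution $x_{p,q}\mapsto1/x_{q,p}$ commutes with toggles and reverses $\m$. We call it \emph{transposition}.

Since $\tau_\ell$ and $\tau_{\ell'}$ are involutions that commute for $|\ell-\ell'|>1$, all products of $\tau_1,\dots,\tau_{n-1}$ in any order are conjugate \cite{strikerwilliams}. We use the most symmetric order. Define labelings $x^t$ for $t\in\mathbb Z$ by $x^0=x$ and the following rule: \emph{step $t$} passes from $x^{t-1}$ to $x^t$ by applying every $\tau_\ell$ with $\ell\equiv t$. Then $x^0\mapsto x^2$ is conjugate to $\Pro$.

Set
\[W=\sum_{u\lessdot w}\frac{x_u}{x_w},\qquad\omega=\bigwedge_{u\in Y}\frac{dx_u}{x_u}.\]
The terms of $W$ involving $x_u$ have the form $A/x_u+A'x_u$, and the toggle at $u$ is $x_u\mapsto A/(A'x_u)$. Hence toggles preserve $W$ and negate $\omega$. Call $\nu_u-\nu_w$ the \emph{drop} of the edge $u\lessdot w$. A piecewise-linear toggle similarly exchanges the largest drop below the toggled cell with the largest drop above it.

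\subsection{Degree Growth}

For $h\in K^*$, let $\deg h$ be the sum of its degrees as a rational function of each single variable. The degree of a map or labeling is the sum of the degrees of its coordinates. This agrees with the projective degree up to bounded factors, and $\deg(F\circ G)\leq\deg F\cdot\deg G$. Consequently $\deg\Pro^t$, $\deg x^{2t}$, and $\deg x^{2t+1}$ agree up to bounded factors. We write $\delta=\lim(\deg\Pro^t)^{1/t}$.

\subsection{Faces and the Octahedron Recurrence}

A \emph{face} is a pair $f=(p,q)$ of positive integers with $(p+1,q+1)\in\Yh$. It has a \emph{left} cell $(p,q)$, a \emph{right} cell $(p+1,q+1)$, a \emph{top} $(p,q+1)$, a \emph{bottom} $(p+1,q)$, and four edges joining them. The top and bottom lie in file $|f|=p+q$. We put
\[B_f=x_{p,q}+x_{p+1,q+1}.\]
The \emph{notches} are the faces $f_i=(n_i,q_i)$ for $1\leq i\leq c-1$, whose right cells are marked. The other faces are \emph{inner}. Let $m(f_i)=m_i$, and let $m(f)=1$ if $f$ is inner.

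Let $\nu$ be a labeling of $Y$, extended by zero to all other cells, including the marked ones. For $p,q\geq0$ define
\[D_{p,q}(\nu)=\sum_{j=1}^p\nu_{j,\,p+q+1-j}.\]
This vanishes if $p=0$ or $p+q\geq n$. We call $\nu$ \emph{balanced} if all file sums $D_{\ell,0}$ vanish.

\begin{Lemma}\label{Lemma:octahedron}
The piecewise-linear map $\tau_\ell$ preserves balanced labelings. For $p,q\geq1$ with $p+q=\ell$, put $H=D_{p-1,q}+D_{p+1,q}$ and $V=D_{p,q-1}+D_{p,q+1}$, evaluated at $\nu$. Then $V-H=\nu_{p,q}-\nu_{p+1,q+1}$ and
\[D_{p,q}(\tau_\ell\nu)+D_{p,q}(\nu)=\begin{cases}\max(H,V)&\text{if $(p,q)$ is a face,}\\H&\text{if $(p,q+1)\notin Y$,}\\V&\text{if $(p+1,q)\notin Y$.}\end{cases}\]
\end{Lemma}

\begin{proof}
For $0\leq p\leq\ell$ and $q=\ell-p$, put $a_p=\nu_{p,q}$ and $b_p=\nu_{p+1,q+1}$. Let $M_p$ be the maximum of $\nu$ on the lower covers of $(p,q+1)$. Let $M'_p$ be its minimum on the upper covers of $(p+1,q)$. We take each to be $0$ if the cell in question is not in $Y$.

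We claim that $M_p+M'_p=a_p+b_p$. If both cells lie in $Y$, then $(p,q)$ is a face and this is clear. If only one does, then only one of $(p,q)$ and $(p+1,q+1)$ lies in $\Yh$, and the claim is again clear. If neither does, then $a_p=b_p=0$, because all corners of $Y$ lie in file $n-1$.

Summing the toggle rule along the file now gives
\[D_{p,q}(\tau_\ell\nu)+D_{p,q}(\nu)=\sum_{j=1}^p(M_j+M'_{j-1})=D_{p-1,q}+D_{p,q+1}+M_p.\]
Replacing $M_p$ by $b_p$ or $a_p$ on the right gives $H$ or $V$, respectively. This proves the formulas. For $q=0$ the right side is $D_{\ell-1,0}+D_{\ell+1,0}$, which proves the first claim.
\end{proof}

\section{Promotion and Singularity Confinement}\label{sec:confinement}

In this section we describe the zeros and poles of the iterates of promotion. Let $\T_t$ be the torus with coordinates $x^t_u$. All of these tori have function field $K$. Let $\V$ be the set of valuations of $K$ given by the order of vanishing along a prime divisor of some $\T_t$. Let $\V_\infty$ consist of the $2N$ valuations given by $x_u=0$ and $x_u=\infty$.

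For a valuation $v$, the \emph{pole labeling} at time $t$ is $\nu^t=-v(x^t)$. For a face $f$ and $s\equiv|f|$, let $v_{f,s}\in\V$ belong to the divisor $B_f(x^{s-1})=0$ of $\T_{s-1}$. For $f=(p,q)$ and $0\leq k\leq m(f)$, let $\eta_{f,k}$ be the labeling that equals $-1$ at $(p,q+1),\dots,(p,q+k)$, equals $1$ at $(p+1,q),\dots,(p+k,q)$, and is zero elsewhere.

\begin{Th}\label{Th:confinement}
For each face $f$ there is a finite sequence of nonzero labelings $\nu_f^0=\eta_{f,1},\nu_f^1,\dots$, depending only on $\m$ and $f$, with the following property. Put $\nu_f^t=0$ for all other $t$. Then for every $v\in\V$ and $t\in\mathbb Z$,
\[-v(x^t)=\sum_{(f,s)\,:\,v_{f,s}=v}\nu_f^{t-s},\]
and at most one term of the sum is nonzero.
\end{Th}

We call this sequence the \emph{excursion} of $f$. The proof also gives a rule for computing it. Say that $f$ \emph{vanishes} at time $t$ if the ratio $\xi_f$ of its left and right labels in $x^t$ satisfies $v(1+\xi_f)>0$.

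\begin{Lemma}\label{Lemma:volume}
\begin{enumerate}[(a)]
\item If $v\in\V_\infty$, then no face ever vanishes.
\item Suppose $v\in\V$ and $f$ vanishes at time $t$. Then $v(1+\xi_f)=1$. If $G$ is a Laurent polynomial in $x^t$ whose terms all have the same valuation, and $v(G)$ is larger than this, then $B_f$ divides $G$. In particular, no other face vanishes at time $t$.
\item If $v\in\V$ and $\nu^t=0$, then $v$ belongs to a prime divisor of $\T_t$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\mathcal O$ be the valuation ring and $\pi$ a uniformizer. The module $\mathcal D$ of differentials of $\mathcal O$ over $\Bbbk$ has a basis containing $d\pi$. Replacing $d\pi$ by $d\pi/\pi$ gives a module $\mathcal D^{\log}$ that contains $dh/h$ for all $h\in K^*$. Up to sign, $\omega$ has the same expression in every set of coordinates $x^t$. It generates $\bigwedge^N\mathcal D^{\log}$ if $v\in\V_\infty$, and it generates $\bigwedge^N\mathcal D=\pi\bigwedge^N\mathcal D^{\log}$ if $v\in\V$.

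Suppose $v(1+\xi_f)=k>0$. Choose monomial coordinates $\xi_1=\xi_f,\xi_2,\dots,\xi_N$ on $\T_t$ such that $\xi_1,\dots,\xi_e$ generate the monomials of valuation zero, up to constants. Then $\omega=\pm\bigwedge d\xi_i/\xi_i$ and $d\xi_1/\xi_1\in\pi^k\mathcal D^{\log}$. This proves (a). For $v\in\V$ it shows that $k=1$ and that the $d\xi_i/\xi_i$ with $i\geq2$ are linearly independent modulo $\pi\mathcal D^{\log}$.

The residues of $\xi_2,\dots,\xi_e$ are then algebraically independent, since differentiating a relation of least degree would give a linear dependence. Divide $G$ by one of its terms. The result is a Laurent polynomial in $\xi_1,\dots,\xi_e$ with residue zero, so it vanishes identically at $\xi_1=-1$. This proves (b).

In (c), the $x^t_u$ are units whose differentials generate $\mathcal D$. Their residues therefore generate a field of transcendence degree $N-1$. So the center of $v$ on $\T_t$ is a divisor, and its local ring must be $\mathcal O$.
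\end{proof}

Say that step $t$ \emph{cancels at $f$} if $|f|\equiv t$ and $f$ vanishes at time $t-1$, or equivalently at time $t$. By Lemma~\ref{Lemma:volume}, $\nu^t$ is obtained from $\nu^{t-1}$ by piecewise-linear toggles, with one correction. If the step cancels at $f$, we must also subtract $1$ at the top of $f$ and add $1$ at the bottom. This lowers $D_f$ by $1$ and changes no other $D_{p,q}$.

For $v\in\V_\infty$ there are no corrections, so the largest drop is constant. A bound on the drops bounds the labeling. Hence $\nu^t$ is periodic for $v\in\V_\infty$.

\begin{Lemma}\label{Lemma:vanishing}
Let $v\in\V$. Then every $\nu^t$ is balanced and has all drops at most $1$. If $f$ vanishes at time $t$, then $\nu^t=\eta_{f,k}$ for some $k$.
\end{Lemma}

\begin{proof}
Call an edge \emph{tight} if its drop is $1$. We first show the following.

\smallskip\noindent$(*)$ \emph{Suppose $\nu$ is balanced and integral, its drops are at most $1$, all its tight edges belong to $f=(p,q)$, and the left and right cells of $f$ have the same label $h$. Then $\nu=\eta_{f,k}$ for some $k$.}\smallskip

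Suppose $h<0$. Then the left, right, and bottom cells have labels at most $0$. From any other cell, $\nu$ weakly increases along an upward chain until it reaches one of these or a marked cell. So $\nu\leq0$, and balance gives $\nu=0$, a contradiction. The case $h>0$ is symmetric, so $h=0$.

Let $U=\{(p,q+1),\dots,(p,q+m(f))\}$. Every cell of $Y\setminus U$ has a lower cover outside $U$. Indeed, $(p-1,q')$ covers $(p-1,q'-1)$ for $q'>q$. The cell $(p,q+m(f)+1)$ can lie in $Y$ only if $f$ is inner, and then it covers $(p+1,q+2)$. Following such covers down to the left cell, the right cell, or a marked cell shows that $\nu\geq0$ outside $U$. Symmetrically, $\nu\leq0$ outside $\{(p+1,q),\dots,(p+m(f),q)\}$. Along $U$ the labels weakly increase from a value at least $-1$. Balance now gives $(*)$.

Next suppose that the first two claims of the lemma hold at time $t$ and that $f$ vanishes. Let $W_1$ be the sum of the terms of $W(x^t)$ on tight edges. These terms have valuation $-1$. The other terms have nonnegative valuation, and so does $W$, since it is regular on every torus. By Lemma~\ref{Lemma:volume}(b), $B_f$ divides $W_1$.

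After substituting $x_{p,q}=-x_{p+1,q+1}$, two terms of $W$ are proportional only if they come from the two upper or the two lower edges of $f$. (If the right cell is marked, note that the other neighbors $(p-1,q)$ and $(p,q-1)$ of the left cell have no marked neighbor on the same side.) So all tight edges belong to $f$, and $(*)$ gives the third claim.

We prove the first two claims by induction in both directions from a time with $\nu^t=0$. Balance is preserved by Lemma~\ref{Lemma:octahedron}. An uncorrected toggle preserves the bound on drops. A step that cancels at $f$ starts from some $\eta_{f,k}$. It gives the top and bottom the labels $0,0$ if $k=1$ and $-1,1$ otherwise, which also preserves the bound.
\end{proof}

In particular, a step that cancels at $f$ exchanges $0$ and $\eta_{f,1}$. The next lemma describes the steps of the other parity.

\begin{Lemma}\label{Lemma:side}
Let $v\in\V$ and $t\not\equiv|f|$. If one of $\nu^{t-1}$ and $\nu^t$ has the form $\eta_{f,k}$ with $k\geq1$, then so does the other. In this case, an inner face $f$ vanishes at both times or at neither, while a notch $f$ vanishes at exactly one of them.
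\end{Lemma}

\begin{proof}
By symmetry, assume $\nu^{t-1}=\eta_{f,k}$. Its tight edges are exactly the four edges of $f$. So no other face vanishes, and step $t$ does not cancel. The left and right cells keep the label $0$, and no other toggled cell gains a tight edge. The first claim follows from $(*)$.

In $x^{t-1}$, let $a$ and $b$ be the left and right labels of $f$, and let $e$ be the product of the top and bottom labels. These are units, and
\[W_1=\frac{(a+b)(ab+e)}{ab\,x_{\mathrm{top}}},\qquad v(x_{\mathrm{top}})=1.\]
Thus at least one of $a+b$ and $ab+e$ has residue zero, and by Lemma~\ref{Lemma:volume}(b) exactly one does. Modulo $\pi$, the step replaces $a$ by $e/a$. It replaces $b$ by $e/b$ if $f$ is inner and fixes $b$ otherwise. So $a+b$ becomes $e(a+b)/(ab)$ in the first case and $(ab+e)/a$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:confinement}]
Let the \emph{state} at time $t$ consist of $\nu^t$, the vanishing face (if any), and the parity of $t$. By Lemma~\ref{Lemma:vanishing} there are finitely many states.

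We claim that a state with $\nu^t\neq0$ determines both adjacent states. It clearly determines the adjacent pole labelings. A step does not change $B_g$ if $|g|$ has the parity of the step. Suppose a face $g$ of the other parity vanishes after the step. Then the step does not cancel, so the new pole labeling is nonzero and has the form $\eta_{g,k}$. Lemma~\ref{Lemma:side} says exactly when this happens, which proves the claim.

Now suppose $\nu^{s-1}=0\neq\nu^s$. Then step $s$ cancels at some face $f$, so $\nu^s=\eta_{f,1}$, and $v=v_{f,s}$ by Lemma~\ref{Lemma:volume}(c). The following states are determined by $f$ until the pole labeling returns to zero. If it never returned, two states would coincide. Running both backward to time $s-1$ would then produce a later zero, a contradiction. The same argument applies in reverse time, and every $v\in\V$ has $\nu^t=0$ for some $t$. The theorem follows.
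\end{proof}

We number the steps of an excursion from $0$, and we include the last step, which returns to zero. The first and last steps both cancel. The rules above are symmetric in time, so \emph{the reverse of an excursion is an excursion}. The excursion of an inner face $g$ is $\eta_{g,1},\eta_{g,1}$. Any step that cancels at $g$ begins or ends such an excursion, so \emph{the excursion of a notch cancels only at notches}.

\section{The Entropy of Promotion}\label{sec:entropy}

In this section we compute $\delta$ from the excursions. Put $d^f_{p,q}(t)=D_{p,q}(\nu_f^t)$ if $t\equiv p+q-|f|$, and $d^f_{p,q}(t)=0$ otherwise. These numbers satisfy the recurrence of Lemma~\ref{Lemma:octahedron}, with $1$ subtracted at each cancellation. Define the $(c-1)\times(c-1)$ matrix
\[C_{ij}(z)=-\sum_{t\geq0}d^{f_i}_{f_j}(t)\,z^t.\]
Its entries are integer polynomials, and $C(0)$ is the identity.

\begin{Th}\label{Th:determinant}
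Let $r$ be the least modulus of a root of $\det C(z)$, or $r=\infty$ if there is none. Then $\delta=\max(1,r^{-2})$. In particular, $\delta$ is an algebraic integer that depends only on $\m$.
\end{Th}

\begin{Ex}
Let $\m=(2,1,1,1)$ and $w=z^2$. Running the two excursions gives
\begin{align*}
C_{11}&=1-w-w^3-w^5-w^9-w^{11}-w^{13}+w^{14},&C_{21}&=-w^2-w^5,\\
C_{12}&=-w^2-w^5+w^6-w^7+w^8-w^9-w^{12},&C_{22}&=1-w-w^6+w^7.
\end{align*}
Hence $\delta\approx1.846$. By transposition, this is also the dynamical degree for three-row shapes with three corners and entries at most $5$.
\end{Ex}

We first derive a linear system for the degrees. If $v\in\V$ belongs to a prime divisor of $\T_0$, let $\deg v$ be the degree of the irreducible polynomial defining it. Otherwise let $\deg v=0$. Counting zeros and poles in each variable gives, for $h\in K^*$,
\begin{equation}\label{eq:count}
\sum_{v\in\V}v(h)\deg v+\sum_{v\in\V_\infty}v(h)=0,\qquad\sum_{v\in\V}|v(h)|\deg v+\sum_{v\in\V_\infty}|v(h)|=2\deg h.
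\end{equation}

For a face $g=(p,q)$, let $T_g$ be the product of the $x_{j,p+q+1-j}$ with $j\leq p$ that are indexed by $Y$. For $v\in\V$ and $t\equiv|g|$, Theorem~\ref{Th:confinement} gives
\begin{equation}\label{eq:divisor}
v(T_g(x^t))=-\sum_{(f,s)\,:\,v_{f,s}=v}d^f_g(t-s).
\end{equation}
For $t\equiv|g|$ put $\sigma_g(t)=\deg v_{g,t}$ and $\beta_g(t)=\sum_{v\in\V_\infty}D_g(-v(x^t))$. Put both equal to zero for other $t$. The sequence $\beta_g$ is periodic, and \eqref{eq:count} and \eqref{eq:divisor} give
\begin{equation}\label{eq:linear}
-\sum_{f,s}\sigma_f(s)\,d^f_g(t-s)=\beta_g(t).
\end{equation}
For $t\geq1$, only terms with $s\geq1$ contribute. Indeed, an excursion in progress at time $0$ does not come from a divisor of $\T_0$.

The excursion of an inner face $f$ contributes only to the equations with $g=f$. So the series $S_i=\sum_{t\geq1}\sigma_{f_i}(t)z^t$ and $E_j=\sum_{t\geq1}\beta_{f_j}(t)z^t$ satisfy
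\begin{equation}\label{eq:series}
\sum_iS_i(z)\,C_{ij}(z)=E_j(z).
\end{equation}
For inner $g$, equation \eqref{eq:linear} expresses $\sigma_g(t)$ through $\beta_g(t)$ and boundedly many values $\sigma_{f_i}(s)$. By Theorem~\ref{Th:confinement} and the second identity in \eqref{eq:count},
\begin{equation}\label{eq:compare}
\sigma_f(t)\leq\deg x^t=O\Bigl(1+\max_{i,\ 1\leq s\leq t}\sigma_{f_i}(s)\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Th:determinant}]
By \eqref{eq:series}, the $S_i$ converge for $|z|<\min(1,r)$. So \eqref{eq:compare} gives $\delta\leq\max(1,r^{-2})$.

Conversely, let $\det C(\zeta)=0$ with $0<|\zeta|<1$. We must show $\delta\geq|\zeta|^{-2}$. Extend a left null vector of $C(\zeta)$ to a nonzero vector $(y_f)$, indexed by all faces, such that $\sum_{f,t}y_f\,d^f_g(t)\zeta^t=0$ for every face $g$. Put $y_f(s)=y_f\zeta^{-s}$ for $s\equiv|f|$. Then for all faces $g$ and all $t$,
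\begin{equation}\label{eq:homogeneous}
\sum_{f,s}y_f(s)\,d^f_g(t-s)=0.
\end{equation}

We claim that the balanced labeling $\Xi^t=\sum_{f,s}y_f(s)\nu_f^{t-s}$ is zero. It suffices to show $D_{p,q}(\Xi^t)=0$ whenever $p\geq1$ and $(p+1,q)\in Y$. If $(p,q)$ is a face, this is \eqref{eq:homogeneous}. Otherwise $q=q_j$ and $n_j<p<n_{j+1}$ for some $j\geq0$. Along this segment, $D_{p,q}(\Xi^t)=\phi_p\zeta^{-t}$ for $t\equiv p+q$, where $\phi_{n_j}=\phi_{n_{j+1}}=0$. Lemma~\ref{Lemma:octahedron} gives $(\zeta+\zeta^{-1})\phi_p=\phi_{p-1}+\phi_{p+1}$. As $\zeta+\zeta^{-1}\notin[-2,2]$, we get $\phi=0$. This proves the claim.

Call $(f,s)$ \emph{active} if $\nu_f^{-s}\neq0$. There are finitely many active pairs. They give distinct valuations, and by Lemma~\ref{Lemma:volume}(c) these are exactly the elements of $\V$ that do not come from $\T_0$. Define $\chi\colon\V\to\mathbb C$ as follows. For an active pair, set $\chi(v_{f,s})=y_f(s)$. If $v$ is defined on $\T_0$ by an irreducible polynomial $h$, set
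\[\chi(v)=-\sum_{(f,s)\text{ active}}y_f(s)\,v_{f,s}(h).\]
Each $|v_{f,s}(h)|$ is at most the degree of $h$ in the coordinates $x^{s-1}$, which is $O(\deg h)$. Hence $|\chi(v)|=O(1+\deg v)$.

The identity $\sum_{v\in\V}\chi(v)v(h)=0$ holds for the variables because $\Xi^0=0$. It holds for the other irreducible polynomials by definition, and so it holds for all $h\in K^*$. Taking $h=T_g(x^t)$ shows that the numbers $\chi(v_{f,s})$ also satisfy \eqref{eq:homogeneous}.

For $t\geq1$, that equation determines the $(g,t)$ term from the active terms and the terms with $1\leq s<t$. By induction, $\chi(v_{f,s})=y_f(s)$ for all $s\geq1$. Therefore $|y_f||\zeta|^{-s}=O(1+\sigma_f(s))$, and \eqref{eq:compare} gives $\delta\geq|\zeta|^{-2}$.
\end{proof}

\section{Excursions and Classification}\label{sec:classification}

In this section we study the excursions of the notches in order to prove our two main theorems.

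\begin{Th}\label{Th:classification}
Consider birational promotion of type $\m$, with any nonzero marked labels.
\begin{enumerate}[(a)]
\item If $c=1$, then $\Pro^n$ is the identity. If $\m=(1,n-2,1)$, then $\Pro^{n(n-1)}$ is the identity.
\item If $c=2$ and $\m\neq(1,n-2,1)$, or if $\m=(1,1,1,1)$, then $\deg\Pro^t=\Theta(t^2)$.
\item In all other cases, that is, if $c\geq3$ and $n\geq5$, we have $\delta>1$.
\end{enumerate}
\end{Th}

\begin{Th}\label{Th:formula}
If $\m=(1^n)$ and $n\geq4$, then $\delta+\delta^{-1}=1+2\cos\frac{\pi}{n-1}$.
\end{Th}

We prove both in Section~\ref{sec:proofs}. We will often use the following consequence of Lemma~\ref{Lemma:vanishing}. A step starting from a nonzero pole labeling can cancel at $g$ only if that labeling has $D_g=-1$ and all $D_{p,q}\leq0$.

\subsection{The Beginning of an Excursion}

Fix a notch $f_i$. Write $d=d^{f_i}$, $m=m_i$, and $R_i=[n_{i+1}-1]\times[n-n_i-1]$.

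\begin{Lemma}\label{Lemma:front}
\begin{enumerate}[(a)]
\item For $0\leq t\leq m$, we have $d_{p,q}(t)=-1$ if $p\geq n_i$, $q\geq q_i$, and $p+q=|f_i|+t<n$. Otherwise $d_{p,q}(t)=0$.
\item For $1\leq k\leq n-2$, we have $d_{p,q}(m+k)=0$ if $p+q<n-k$. For $p+q=n-k$, this value is $1$ if $(p,q)\in R_i$ and $0$ otherwise.
\end{enumerate}
\end{Lemma}

\begin{proof}
Step $2$ does not cancel, by Lemma~\ref{Lemma:side}. The later pole labelings described here either have a positive $D_{p,q}$ or have $D_g=0$ at all faces. So the recurrence of Lemma~\ref{Lemma:octahedron} applies without correction.

In the quadrant $p\geq n_i$, $q\geq q_i$, the only face is $f_i$. The recurrence therefore moves the entries $-1$ forward by one file at each step and leaves zeros behind them. The adjacent positions outside the quadrant are faces, and at each of them the maximum is $0$. This proves (a). Since $d(m)=0$, we get $d(m+1)=-d(m-1)$, which is (b) for $k=1$.

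For $k\geq2$ and $p+q=n-k$, induction shows that $H$ is $1$ if $(p+1,q)\in R_i$, that $V$ is $1$ if $(p,q+1)\in R_i$, and that each is $0$ otherwise. This gives (b) at a face. If $(p,q+1)\notin Y$, the value $H$ could be wrong only for $p=n_{i+1}-1$. But then $q<q_i$, so $(p,q+1)\in Y$, a contradiction. The case $(p+1,q)\notin Y$ is symmetric.
\end{proof}

\subsection{Time Averages}

Fix a notch $f_j$. Consider either a whole excursion or one even period of the pole labelings of some $v\in\V_\infty$. Let $\bar d_p$ be the sum of the values of $D_{p,q_j}$ produced by the steps that toggle file $p+q_j$. For $p\leq n_j$, let $\kappa_p$ be the sum over the same steps of
\[\max(0,V-H)=\max(0,\nu_{p,q_j}-\nu_{p+1,q_j+1}),\]
minus the number of cancellations at the face $(p,q_j)$.

Summing Lemma~\ref{Lemma:octahedron} over time shows that $2\bar d_p-\bar d_{p-1}-\bar d_{p+1}$ equals $\kappa_p$ for $1\leq p\leq n_j$ and vanishes for $n_j<p<n_{j+1}$. Also $\bar d_0=\bar d_{n_{j+1}}=0$. Multiplying by $p$ and summing gives
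\begin{equation}\label{eq:green}
\Sigma:=\sum_{p=1}^{n_j}p\,\kappa_p=n_{j+1}\,\bar d_{n_{j+1}-1},\qquad\bar d_{n_j}=m_j\,\bar d_{n_{j+1}-1}.
\end{equation}

\begin{Lemma}\label{Lemma:mean}
The periodic sequence $\beta_{f_j}$ has positive mean. Hence $E_j(z)\to+\infty$ as $z\to1^-$.
\end{Lemma}

\begin{proof}
For $v\in\V_\infty$ there are no cancellations, so all $\kappa_p\geq0$. If $v$ is given by $x_u=\infty$, where $u$ is the left cell of $f_j$, then step $0$ or step $1$ shows that $\kappa_{n_j}>0$. Now apply \eqref{eq:green}.
\end{proof}

\begin{Prop}\label{Prop:negative}
If $c\geq3$ and $n\geq5$, then all entries of $C(1)$ are nonpositive, and every row has a negative entry.
\end{Prop}

\begin{proof}
Apply \eqref{eq:green} to the excursion of $f_i$, so that $C_{ij}(1)=-\bar d_{n_j}$. Since $c\geq3$, one of $n_j$ and $q_j$ is at least $2$. After transposing, we may assume $n_j\geq2$.

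The only face $(p,q_j)$ at which this excursion can cancel is $f_j$. Let $e\leq2$ count the cancellations there in the first or last step, and let $e'$ count the others. In the excursion, $e+2e'$ steps are adjacent to these cancellations, and they are distinct by Lemma~\ref{Lemma:side}. Each of them acts on some $\eta_{f_j,k}$ with $k\geq1$ and so contributes $1$ to $\kappa_{n_j-1}$. Thus
\[\Sigma\geq(n_j-1)(e+2e')-n_j(e+e')\geq-e\geq-2.\]
But $\Sigma$ is a multiple of $n_{j+1}\geq3$. Hence $\Sigma\geq0$ and $C_{ij}(1)\leq0$.

Now suppose $i<c-1$ and take $j=i+1$, so that $n_j\geq2$ and $e\leq1$. When the entries $1$ of Lemma~\ref{Lemma:front}(b) reach the face $(n_j-1,q_j)$, we have $V=1$ and $H=0$. This step was not counted above, since its pole labeling has a positive $D_{p,q}$. So $\Sigma\geq n_j-1-e$. We conclude that $C_{i,i+1}(1)<0$ unless $n_{i+1}=2$ and the excursion ends at $f_{i+1}$. By transposition, if $i>1$, then $C_{i,i-1}(1)<0$ unless $n-n_i=2$ and the excursion ends at $f_{i-1}$.

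In the first exceptional case, the excursions of $f_i$ and $f_{i+1}$ are reverses of each other, so rows $i$ and $i+1$ of $C(1)$ agree. Since $n-n_{i+1}=n-2\geq3$, row $i+1$ has a negative entry by the transposed statement. The second exceptional case is symmetric. As $c\geq3$, every notch has a neighboring notch, so every row has been covered.
\end{proof}

\subsection{Two Corners}

\begin{Prop}\label{Prop:two}
If $c=2$ and $\m\neq(1,n-2,1)$, then $C(z)=(1-z^{2m_1})(1-z^{2n})$.
\end{Prop}

\begin{proof}
Put $m=m_1$. Since $c=2$, a balanced labeling has $D_{p,q}=0$ outside $R_1$.

We claim that the entries $1$ in Lemma~\ref{Lemma:front}(b) leave only zeros behind them. Let $(p,q)\in R_1$ with $p+q\geq3$, and consider the next toggle after it receives its $1$. By induction, $H=1$ if $p>1$ and $V=1$ if $q>1$, and each is $0$ otherwise. Moreover, $(p,q+1)\notin Y$ forces $p>1$, and $(p+1,q)\notin Y$ forces $q>1$. So the right side of the recurrence is $1$, and the new value is $0$.

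At $(1,1)$ the right side is $0$ instead, so $d_{1,1}(m+n)=-1$. The pole labeling at time $m+n$ is therefore $\eta_{g,1}$ with $g=(1,1)$, and $g$ does not vanish. By hypothesis $g$ is inner. By Lemma~\ref{Lemma:side}, the next step changes neither the pole labeling nor this last fact. The excursion then retraces itself, so $d(t)=d(2m+2n-t)$. The nonzero values at $f_1$ are thus $-1,1,1,-1$, at times $0$, $2m$, $2n$, and $2m+2n$.
\end{proof}

\subsection{Distinct Parts}

Let $\m=(1^n)$ with $n\geq3$, and put $h=n-1$. The faces are all $(p,q)$ with $p+q\leq h$, and the notches are $f_i=(i,h-i)$. Fix $i$, and write
\[j=h-i,\qquad\ell=p+q,\qquad X=p-q,\qquad s=t-h.\]

\begin{Lemma}\label{Lemma:regular}
For $0<t<2h$ and $s\equiv\ell$, we have $d^{f_i}_{p,q}(t)=1$ if
\begin{enumerate}[(i)]
\item $|s|<\ell$,
\item $|X-s|<2i$ and $|X+s|<2j$, and
\item $\ell<h$ or $X-s\equiv2i-2\pmod4$.
\end{enumerate}
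The only other nonzero values are $-1$ at $f_i$ at time $0$ and $-1$ at $f_j$ at time $2h$.
\end{Lemma}

\begin{proof}
The formula holds for $t=1,2$ by Lemma~\ref{Lemma:front}. For $2\leq t<2h$ the claimed pole labeling has a positive $D_{p,q}$, so steps $3,\dots,2h$ do not cancel. We must therefore check that
\begin{equation}\label{eq:check}
d_{p,q}(t+1)+d_{p,q}(t-1)=\max(H,V)
\end{equation}
for $|s|\leq h-2$ and $s\not\equiv\ell$, with $H$ and $V$ taken at time $t$. Both the formula and \eqref{eq:check} are invariant under $(X,s)\mapsto(-X,-s)$. We use the identity $|X-s|+|X+s|=2\max(|X|,|s|)$. It shows that a point satisfying (ii) has $|X|\leq h-2$, and that it satisfies (iii) if equality holds.

Let $\alpha_\pm$ be the indicator of $|X-s\pm1|<2i$, and let $\gamma_\pm$ be the indicator of $|X+s\pm1|<2j$. The indicator of (ii) equals $\alpha_-\gamma_+$ and $\alpha_+\gamma_-$ for the two terms on the left of \eqref{eq:check}. It equals $\alpha_+\gamma_+$ at $(p+1,q)$ and $(p,q-1)$, and $\alpha_-\gamma_-$ at $(p-1,q)$ and $(p,q+1)$. Furthermore,
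\begin{equation}\label{eq:product}
(\alpha_+-\alpha_-)(\gamma_+-\gamma_-)=0.
\end{equation}
Otherwise $|X-s|=2i-1$ and $|X+s|=2j-1$, which would give $\max(|X|,|s|)=h-1$. There are four cases.

\emph{Case 1: $|s|>\ell$.} All terms vanish by (i).

\emph{Case 2: $|s|=\ell-1$.} We may assume $s<0$. Then $d_{p,q}(t-1)=0$, as are the values at time $t$ in file $\ell-1$. The remaining values are given by the indicator of $[i]\times[j]$, and \eqref{eq:check} is the computation in Lemma~\ref{Lemma:front}(b).

\emph{Case 3: $|s|\leq\ell-3$ and $\ell<h$.} Condition (i) holds for all terms. By \eqref{eq:product}, the left side is $\alpha_+\gamma_++\alpha_-\gamma_-$, and both $H$ and $V$ are at most this. Equality holds for $H$ unless $p=1$ or $(p+1,q)$ satisfies (ii) but not (iii). It holds for $V$ unless $q=1$ or $(p,q+1)$ satisfies (ii) but not (iii). We cannot have $p=q=1$, and at most one of these two neighbors violates (iii). If $q=1$ and $(p+1,q)$ lies in file $h$, then it has $X=h-2$, so (ii) implies (iii) there. The case $p=1$ is symmetric. Thus equality holds for $H$ or for $V$.

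\emph{Case 4: $|s|\leq\ell-3$ and $\ell=h$.} Exactly one term on the left satisfies (iii). We may assume $X-s-1\equiv2i-2\pmod4$, so that the left side is $\alpha_-\gamma_+$. Then also $X+s+1\equiv2j-2\pmod4$. These are the residue classes of the endpoints $\pm(2i-2)$ and $\pm(2j-2)$ of the ranges in (ii). Hence $\alpha_+\leq\alpha_-$ and $\gamma_-\leq\gamma_+$. The right side is $\max(\alpha_-\gamma_-,\alpha_+\gamma_+)$, since a neighbor with a zero coordinate has $|X|=h-1$ and fails (ii). By \eqref{eq:product} this equals $\alpha_-\gamma_+$.

Finally, $d(2h-1)=0$, and $d(2h-2)$ is the indicator of $f_j$. So $\nu_{f_i}^{2h}=\eta_{f_j,1}$, and $f_j$ does not vanish at time $2h$. By Lemma~\ref{Lemma:side}, step $2h+2$ cancels and ends the excursion.
\end{proof}

\begin{Prop}\label{Prop:eigenvalues}
Let $w=z^2$. For $\theta=a\pi/h$ with $1\leq a\leq h-1$, the vector $(\sin k\theta)_{k=1}^{h-1}$ is an eigenvector of $C(z)$ with eigenvalue
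\[\bigl(1-(-1)^aw^h\bigr)\,\frac{1-(1+2\cos\theta)w+w^2}{1-2w\cos\theta+w^2}.\]
\end{Prop}

\begin{proof}
Let $1\leq b\leq h-1$. By Lemma~\ref{Lemma:regular}, $d^{f_i}_{f_k}(2b)=1$ exactly when $i+b+k$ is odd and $|i-b|<k<\min(i+b,\,2h-i-b)$. (These are the $\mathfrak{sl}_2$ fusion rules at level $h-2$.)

The sum of $\sin k\theta$ over $k=|i-b|+1,|i-b|+3,\dots,i+b-1$ equals $\sin i\theta\,\sin b\theta/\sin\theta$. The terms with $k>2h-i-b$ cancel under $k\mapsto2h-k$. So with $\epsilon=(-1)^{a+1}$, the eigenvalue is
\[1+\epsilon w^h-\sum_{b=1}^{h-1}\frac{\sin b\theta}{\sin\theta}\,w^b.\]
The last sum equals $w(1+\epsilon w^h)/(1-2w\cos\theta+w^2)$, which gives the result.
\end{proof}

\subsection{Proofs of the Main Theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{Th:formula}]
By Proposition~\ref{Prop:eigenvalues}, the roots of $\det C$ off the unit circle are the solutions of $w+w^{-1}=1+2\cos\theta$ with $\cos\theta>\frac12$. For $n\geq5$ the smallest one comes from $\theta=\pi/h$. For $n=4$ there is none, and $1+2\cos\frac\pi3=2$. Now apply Theorem~\ref{Th:determinant}.
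\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:classification}]
(a) For $c=1$, the poset $Y$ is $[m_0]\times[m_1]$. Birational rowmotion on it has order $m_0+m_1$ \cite{grinbergroby} and is conjugate to promotion \cite{einsteinpropp}.

For $\m=(1,n-2,1)$, the diagram $Y$ is a hook and the cell $(2,2)$ has label $\Lambda=\Lambda_1$. Put $\Pi_0=1$, $\Pi_1=x_{1,1}$, and $\Pi_\ell=x_{1,\ell}\,x_{\ell,1}\Lambda^{\ell-2}$ for $2\leq\ell\leq n$. The labeling is determined by the quantities
\[w_\ell=\frac{\Pi_\ell}{\Pi_{\ell-1}}\ \ (1\leq\ell\leq n),\qquad y_1=\frac{x_{1,2}}{x_{1,1}+\Lambda},\qquad y_\ell=\frac{x_{1,\ell+1}}{x_{1,\ell}}\ \ (2\leq\ell<n).\]
Each $\tau_\ell$ exchanges $w_\ell$ and $w_{\ell+1}$. For $\ell\geq2$ it also exchanges $y_{\ell-1}$ and $y_\ell$, while $\tau_1$ multiplies $y_1$ by $(w_1+\Lambda)/(w_2+\Lambda)$. So $\Pro$ applies this factor and then rotates both lists. In $n(n-1)$ applications, each $y_\ell$ receives the factor $(w_k+\Lambda)/(w_{k+1}+\Lambda)$ once for every $k$ modulo $n$. These factors have product $1$.

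(b) If $c=2$, then \eqref{eq:series} and Proposition~\ref{Prop:two} give
\[S_1=\frac{E_1}{(1-z^{2m_1})(1-z^{2n})}.\]
If $\m=(1,1,1,1)$, then Proposition~\ref{Prop:eigenvalues} with $a=1$ gives
\[S_1+S_2=\frac{E_1+E_2}{(1+z^2)(1-z^2)^2}.\]
In both cases, all poles are roots of unity and have order at most $3$. By Lemma~\ref{Lemma:mean}, the pole at $1$ has order exactly $3$. So the coefficients are $O(t^2)$, and they are $\Theta(t^2)$ along some arithmetic progression. Since $\deg x^t$ and $\deg x^{t+1}$ agree up to a bounded factor, \eqref{eq:compare} gives $\deg x^t=\Theta(t^2)$.

(c) Suppose $\delta=1$. By \eqref{eq:compare}, the $S_i$ converge for $0<z<1$, and they are nonnegative there. Summing \eqref{eq:series} over $j$ gives
\[\sum_iS_i(z)\sum_jC_{ij}(z)=\sum_jE_j(z).\]
As $z\to1^-$, the left side is eventually nonpositive by Proposition~\ref{Prop:negative}. The right side tends to $+\infty$ by Lemma~\ref{Lemma:mean}. This is a contradiction.
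\end{proof}

\subsection{Chain Shifting and Tableaux}

In \cite{johnsonliu2}, birational $\RSK$ sends a labeling of $[r]\times[s]$ to a $P$-tableau and a $Q$-tableau of a common shape. The map $\Omega$ applies $\Pro$ to the first and fixes the second. For $s\geq2$, the $P$-tableau has $n=s$. Its type is $(1^s)$ if $r\geq s-1$ and $(1^r,s-r)$ otherwise. Taking $\Bbbk$ to be generated by the entries of the $Q$-tableau gives the following.

\begin{Cor}
Birational $\Omega$ on $[r]\times[s]$ has finite order if and only if $r=1$ or $s\leq3$. Its degrees in the entries of the $P$-tableau grow exponentially if $r\geq3$ and $s\geq5$, and they grow quadratically in the remaining cases. For $r\geq s-1\geq3$, the growth rate satisfies $\delta+\delta^{-1}=1+2\cos\frac{\pi}{s-1}$.
\end{Cor}

We end with a consequence on the combinatorial level. For tableaux $T$ and $T'$ of the same shape, let $\|T-T'\|$ be the largest difference between corresponding entries of their Gelfand--Tsetlin patterns.

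\begin{Cor}
For each $n$ there is a constant $A_n$ with the following property. If $\lambda$ has at most two corners, or if $n\leq4$, then
\[\|\Pro^t(T)-\Pro^t(T')\|\leq A_n\,t^2\,\|T-T'\|\]
for all $t\geq1$ and all tableaux $T,T'$ of shape $\lambda$ with entries at most $n$. Piecewise-linear promotion on the Gelfand--Tsetlin polytope of such a shape has zero topological entropy.
\end{Cor}

\begin{proof}
Take $\Bbbk=\mathbb Q(\Lambda_0,\dots,\Lambda_c)$ with indeterminate $\Lambda_i$. Each coordinate of $\Pro^t$ is subtraction-free. Write it as a quotient of coprime polynomials in $x$ and $\Lambda$. Its tropicalization is then the difference of the support functions of their Newton polytopes. So piecewise-linear $\Pro^t$ has Lipschitz constant at most $\deg\Pro^t$. This is $O(t^2)$ by Theorem~\ref{Th:classification}, and there are finitely many types for each $n$. The polytope therefore has $(t,\varepsilon)$-spanning sets of size polynomial in $t$, so the topological entropy is zero.
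\end{proof}

\end{document}
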